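\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand\eps{\varepsilon}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\ii{{\mathrm i}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Saddle-center and periodic orbit:\\ the measure of non-hyperbolic levels\\
near symmetric heteroclinic connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider an analytic reversible Hamiltonian system with two degrees of freedom near a
symmetric heteroclinic connection between a saddle-center and an orientable saddle periodic
orbit, both in the level $H=0$. Lerman and Trifonov found hyperbolic subsets and cascades of
elliptic periodic orbits near such a connection. We determine how often each behavior occurs
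among the levels $H=c$, $|c|\le\eps$. For every connection, the levels with elliptic islands
have measure at least $\mathrm{const}\cdot\eps^{3/2}$. This exponent is sharp: outside a set of
levels of measure $\eps^{3/2-\alpha}$, with $\alpha>0$ arbitrarily small, all orbits staying close
enough to the connection form a uniformly hyperbolic set. The upper bound holds for every
connection of the second type and for almost every connection of the first type. The word
``almost'' cannot be omitted: for a residual set of connections of the first type, all levels
close to the singular one contain elliptic orbits.
\end{abstract}

{\bf Horseshoes and islands of stability usually appear together in Hamiltonian systems.
Existence theorems for them do not tell what will be seen when the energy is picked at random.
For that one has to control all orbits in some part of the phase space and to measure the set of
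energies at which hyperbolicity fails. Here this is done near a heteroclinic connection between a
saddle-center and a periodic orbit. Typically, hyperbolicity prevails as the energy tends to the
critical value, and the exceptional energies obey a power law whose exponent does not depend on
the system.

}

\tableofcontents

\section{Introduction}

The study of complicated dynamics near a homoclinic loop of a saddle-center began in \cite{Ler}
and was continued in \cite{MHR,KL,GR}. Lerman and Trifonov \cite{LT} considered a related
structure in a reversible system. It consists of a symmetric saddle-center $p$, a symmetric saddle
periodic orbit $\gamma$ in the same level $H=0$, and two heteroclinic orbits exchanged by the
involution. There are two types of such connections. For the type 1 they found countably many
transverse homoclinic orbits of $\gamma$ in the singular level, and hyperbolic subsets in the
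levels $H=c$ nearby. They also obtained intervals of $c$, accumulating at zero, with elliptic
periodic orbits. This was done for $c>0$ for both types, and for $c<0$ for the type 1 under a
genericity condition on the global map.\footnote{See Theorems 4--6 and 8--10 of the arXiv version of
\cite{LT}. An erratum was published later; we have not seen its text. From \cite{LT} we use only
the description of the local and global maps recalled in Section \ref{s:map}.}
Their elliptic orbits come from quadratic homoclinic tangencies. A generic unfolding of such a
tangency is known to produce elliptic points and wild hyperbolic sets \cite{New,Du,Gor}.

These results do not estimate the set of levels with elliptic orbits. Nor do they say whether the
\emph{whole} invariant set near the connection is hyperbolic in any level with nontrivial
dynamics. We know of no later work on these two questions, and we answer both here.
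Let $U$ be a small neighborhood of the connection. Let $m_U(\eps)$ be the measure of those
$c\in[-\eps,\eps]$ for which the set of all orbits lying in $U\cap\{H=c\}$ is not hyperbolic.

For every connection, with no genericity condition, we construct levels with elliptic islands
which give $m_U(\eps)\ge\mathrm{const}\cdot\eps^{3/2}$ (Theorem \ref{t:ell}). The main result,
Theorem \ref{t:main}, is the matching upper bound. For every connection of the type 2,
$$
m_U(\eps)=\eps^{3/2+o(1)}\qquad(\eps\to0).
$$
For almost every connection of the type 1 and every $\alpha>0$, one has
$m_U(\eps)\le\eps^{3/2-\alpha}$ when $U$ and $\eps$ are small enough. For these connections the singular
level is hyperbolic away from $p$ as well. In contrast, for a residual set of connections of the
type 1 the singular level has infinitely many elliptic orbits, and $m_U(\eps)=2\eps$ for small
$\eps$ (Theorem \ref{t:sing}).

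The idea that hyperbolicity prevails in a homoclinic bifurcation when the Cantor sets involved
are thin is due to Newhouse, Palis and Takens \cite{NP,PT}. Their theorems do not apply here:
the return map is singular, has infinitely many branches, and its tangencies occur on all scales.
Infinitely many elliptic islands governed by the arithmetic of moduli were found, for
heteroclinic cycles of area-preserving maps, by Gonchenko and Shilnikov \cite{GS}.
The exponent $3/2$ reflects a cubic degeneracy of the return map. Symmetric cubic tangencies are
known to have codimension one for reversible maps \cite{DGG}, and bifurcations of cubic
tangencies of symplectic maps are described in \cite{GGO}. Our estimate of near-critical values by integration
along subanalytic arcs follows an idea of Yomdin \cite{YC}. The sharp exponent comes from playing two
such estimates against each other, one for the energy and one for the position of the orbit
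(Lemma \ref{l:model} and Section \ref{s:main}).

\section{Setting up and main notions}

Let $H$ be an analytic function on an analytic symplectic four-dimensional manifold. Let $L$ be an
analytic anti-symplectic involution with a two-dimensional fixed point set and $H\circ L=H$.
Put $V_c=\{H=c\}$. As in \cite{LT}, we assume that $V_0$ contains
\begin{itemize}
\item a symmetric saddle-center $p$; we denote by $\omega>0$ the ratio of the moduli of its
imaginary and real eigenvalues;
\item a symmetric saddle periodic orbit $\gamma$ with multipliers $e^{\pm\lambda_0}$, $\lambda_0>0$;
\item an orbit $\Gamma_1$ going from $\gamma$ to $p$, and the orbit $\Gamma_2=L(\Gamma_1)$.
\end{itemize}
The sign of $H$ is chosen so that the Lyapunov orbits $l_c$ of $p$ lie in the levels $c>0$.
The continuation of $\gamma$ to $V_c$ is $\gamma_c$. Near $p$ the level $V_0$ consists of two
solid cylinders touching at $p$. The connection has the \emph{type 1} if $\Gamma_1$ and $\Gamma_2$
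belong to the same cylinder, and the \emph{type 2} otherwise.

Let $U$ be a compact neighborhood of the connection. A level $c\ne0$ is called \emph{hyperbolic}
if the union of all orbits lying entirely in $U\cap V_c$ is a uniformly hyperbolic set of the flow
on $V_c$. Such a level has no elliptic orbits and no homoclinic or heteroclinic tangencies in $U$.
We denote by $m_U(\eps)$ the Lebesgue (outer) measure of the set of non-hyperbolic levels in
$[-\eps,\eps]$.

By a \emph{family} we mean an analytic family of such systems, with a parameter $\mu$ in an
interval, in which every system has a connection of the type 1 and the function
$\omega(\mu)\lambda_0(\mu)$ is not constant.

The letters $C$ and $b$ denote large and small positive constants, which may change from line to
line and are locally uniform in $\mu$. We write $f\asymp g$ if $b\le f/g\le C$.
Besides the normal forms of the next section, we use three known facts.

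\begin{proposition}[{\cite{SS}; \cite[Theorem 1.2]{DFLY}}]\label{p:ss}
A continuous cocycle of $2\times2$ matrices with determinant of modulus one, over a homeomorphism of
a compact metric space, is uniformly hyperbolic if and only if no nonzero vector has an orbit
bounded in both directions of time.
\end{proposition}

We apply this to the time-one map of the linearized flow on the bundle $TV_c/\R X_H$.
This bundle is trivial near the connection (off $p$), because the connection has a neighborhood
homotopy equivalent to a graph.

\begin{proposition}[Herman; see \cite{FK}]\label{p:her}
An elliptic fixed point of a $C^\infty$ area-preserving map with a Diophantine rotation number is
accumulated by invariant curves surrounding it.
\end{proposition}

\begin{proposition}[definable choice and cell decomposition \cite{vdD,DM}]\label{p:omin}
Let $\mathcal A_t$ be a globally subanalytic family of sets, and let $F,f_1,\dots,f_m$ be globally
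subanalytic functions on it. There is $C$, independent of $t$, such that $F(\mathcal A_t)$ consists of at
most $C$ points and the images of at most $C$ arcs of class $C^1$ in $\mathcal A_t$, along each of which
$F,f_1,\dots,f_m$ are monotone.
\end{proposition}

\section{Moser coordinates and Poincar\'e map}\label{s:map}

We recall the local and global maps from \cite{LT}. They rest on the normal forms of
\cite{M0,M,Rus,GR}. All functions below depend smoothly on $\mu$, which we usually omit.

Multiply $H$ by a suitable positive constant. In Moser coordinates near $p$ the level $V_c$ is then
$$
x_1y_1=a_c(\eta)=-c+\omega\eta+O(c^2+\eta^2),\qquad \eta=(x_2^2+y_2^2)/2 .
$$
Let $D_1$ and $D_2=L(D_1)$ be the cross-sections $|y_1|=d$ and $|x_1|=d$ in $V_c$ near $\Gamma_1$
and $\Gamma_2$. On both we use the coordinate $z=x_2+\ii y_2$, in which $L$ is $z\mapsto-\bar z$.
The orbit of $z\in D_1$ reaches $D_2$ if $a_c(\eta)>0$ (type 1) or $a_c(\eta)<0$ (type 2).
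The local map $T$ is then the rotation by $a_c'(\eta)\ln(d^2/|a_c(\eta)|)$.
If $a_c(\eta)=0$, the orbit tends to $l_c$ (to $p$ when $c=0$). All other orbits leave the
neighborhood of the connection.

It is convenient to bring the exit point back to $D_1$ and put $z'=L(Tz)$.
Write $z=x+\ii s$, $z'=x'+\ii s'$ and $r=|z|=|z'|$. Factoring $a_c$ at its root, we get
\begin{equation}\label{loc}
z'=\bar z\,e^{\ii\Theta},\qquad \Theta=A(r^2,c)\ln|\xi|+B(r^2,c),\qquad \xi=r^2-E .
\end{equation}
Here $A$, $B$, $E=E(c)$ are analytic, $A(0,0)=\omega$, $E(0)=0$ and $E'(0)>0$. We put
$\psi_0=B(0,0)$. The map \eqref{loc} is an involution. Its domain is $\xi>0$ for the type 1 and
$\xi<0$ for the type 2.

On a symmetric cross-section to $\gamma_c$ there are coordinates in which $L(u,v)=(v,u)$ and the
Poincar\'e map is
$$
(u,v)\mapsto(ue^{\lambda(uv,c)},\,ve^{-\lambda(uv,c)}),\qquad\lambda(0,0)=\lambda_0 .
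$$
The global map $T_1$ along $\Gamma_1$ takes a neighborhood of a point $(u_-,0)$, $u_->0$, to $D_1$.
The global map along $\Gamma_2$ is $LT_1^{-1}L$. For $(u,v)=T_1^{-1}(z)$ put
$X(z,c)=uv$ and $Y(z,c)=\ln u$. These are local coordinates on $D_1$, and $X(0,0)=0$.
Multiplication of $z$ by a nonzero complex constant preserves the form \eqref{loc}, so we may assume
\begin{equation}\label{XY}
X=x+O(r^2+|c|),\qquad Y_s(0,0)\ne0 .
\end{equation}
Suppose an orbit meets $D_1$ at $z_i$, makes $k_i$ turns near $\gamma_c$, and meets $D_1$ again at
$z_{i+1}$. Since $uv$ is preserved during these turns,
\begin{equation}\label{pas}
X(z_i')=X(z_{i+1})=\zeta_i>0,\qquad \ln\zeta_i+k_i\lambda(\zeta_i,c)=Y(z_i')+Y(z_{i+1}).
\end{equation}

Fix a small $r_0=e^{-n_0}$, $n_0\in\mathbb N$; the constants $C,b$ do not depend on it. We consider
$|E|\le r_0^2$. A \emph{transition} is a pair $(z,z')$ with $r\le r_0$ which either satisfies
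\eqref{loc} with the proper sign of $\xi$, or has $\xi=0$ and $z'=z$ (then $\Theta=2\arg z$).
Its \emph{size} is $R=(r^2+|E|)^{1/2}$. A \emph{chain} is a sequence of transitions $(z_i,z_i')$,
$i\in\Z$, such that for each $i$ either \eqref{pas} holds, or $X(z_i')=X(z_{i+1})=0$.
In the latter case we put $\zeta_i=0$, $k_i=\infty$.

If $U$ is small enough, every orbit lying in $U\cap V_c$, other than $p$, $l_c$, $\gamma_c$,
gives a chain. Indeed, if the orbit tends to $l_c$ (or $p$) after a point $z_i$, we put $z_i'=z_i$.
If it tends to $\gamma_c$ after $z_i'$, we put $z_{i+1}=z_i'$. In both cases we continue the
sequence by its mirror image. This is allowed because \eqref{loc} and \eqref{pas} are symmetric.
The past is treated in the same way, and a finite sequence is reflected repeatedly.

By \eqref{XY} and \eqref{pas}, there is a constant $\sigma>0$ such that in every chain
\begin{equation}\label{zeta}
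e^{-Ck_i}\le\zeta_i\le e^{-2\sigma k_i},\qquad \zeta_i\le C\min(R_i,R_{i+1}).
\end{equation}
In particular, all $k_i$ are large when $r_0$ is small.
Take two chains, the second marked with a tilde. Put $w_i=|z_i-\tilde z_i|+|z_i'-\tilde z_i'|$ and
$\Delta=|\mu-\tilde\mu|+|c-\tilde c|$. If $k_i=\tilde k_i<\infty$, we subtract the equations
\eqref{pas} and use that $k_i\max(\zeta_i,\tilde\zeta_i)$ is small. This gives
\begin{equation}\label{dif}
|\zeta_i-\tilde\zeta_i|\le C\max(\zeta_i,\tilde\zeta_i)\,(w_i+w_{i+1}+k_i\Delta).
\end{equation}

\section{A criterion of hyperbolicity}

For a transition we define
\begin{gather*}
K=\tfrac12\xi\sin\Theta-\omega ss',\qquad \kappa=|s|+|s'|,\\
G=ss'(\sin\Theta+\omega\cos\Theta)-\omega(s^2+s'^2).
\end{gather*}
The quantity $K$ measures how transversely the image of a line $x=\mathrm{const}$ meets a line
$x'=\mathrm{const}$. When they are tangent, $G$ measures how far the tangency is from being degenerate.
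From $z'=\bar ze^{\ii\Theta}$ we have $r^2\sin\Theta=xs'+x's$ and
\begin{equation}\label{dz}
dx'=\cos\Theta\,dx+\sin\Theta\,ds-s'd\Theta,\qquad ds'=\sin\Theta\,dx-\cos\Theta\,ds+x'd\Theta .
\end{equation}
Suppose that $\xi\,d\Theta=\omega\,d(r^2)-\beta$ for some 1-form $\beta$. Multiplying the first
equation of \eqref{dz} by $\xi/2$, we get
\begin{equation}\label{A}
K\,ds+\tfrac12s'\beta=(\omega xs'-\tfrac12\xi\cos\Theta)\,dx+\tfrac12\xi\,dx' .
\end{equation}
The same identity holds with $z$ and $z'$ exchanged.

\begin{lemma}\label{l:hyp}
There is $C_1$ with the following properties. At a transition with $|K|\ge C_1R^3>0$, every tangent
vector to the set of transitions in $V_c$ satisfies
\begin{equation}\label{lin}
|\delta z|+|\delta z'|\le CR^2|K|^{-1}\big(|\delta X(z)|+|\delta X(z')|\big).
\end{equation}
A compact invariant set in $U\cap V_c$ not containing $p$ is hyperbolic if $|K|\ge C_1R^3$ at all
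transitions of its chains.
\end{lemma}
For $\xi=0$, a tangent vector here means $\delta z'=\delta z$ tangent to the circle $r^2=E$.

\begin{proof}
For fixed $c$, formula \eqref{loc} gives $\xi\,d\Theta=\hat\omega\,d(r^2)$ with
$\hat\omega=\omega+O(R)$. For $\xi=0$ both sides vanish. So \eqref{A} holds with $\beta=0$ and with
$\hat\omega$ in place of $\omega$, which changes $K$ by $O(R^3)$. For large $C_1$ we obtain
$|\delta z|+|\delta z'|\le CR^2|K|^{-1}(|\delta x|+|\delta x'|)$. By \eqref{XY},
$\delta x=\delta X(z)+O(R)|\delta z|$, and likewise for $z'$. Since $R^3/|K|\le1/C_1$, the error terms are
absorbed and \eqref{lin} follows.

Now take a bounded orbit of the linearized flow on $TV_c/\R X_H$. Over $\gamma_c$ or $l_c$ it is zero.
Over any other orbit it gives bounded vectors $\delta z_i,\delta z_i'$. If the orbit tends to
$\gamma_c$, boundedness forces the vector to be tangent to the corresponding invariant manifold, so
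$\delta X=0$ at that end. If it tends to $l_c$, then $\delta r=0$ at that end for the same reason.
Hence the vectors extend by reflection to the whole chain.

Put $w_i=|\delta z_i|+|\delta z_i'|$. Differentiating \eqref{pas} gives
$|\delta\zeta_i|\le C\zeta_i(w_i+w_{i+1})$, which also holds when $k_i=\infty$.
By \eqref{lin} and \eqref{zeta},
$$
w_i\le CR_i^3|K_i|^{-1}(w_{i-1}+w_i+w_{i+1})\le\tfrac12\sup_j w_j
$$
if $C_1$ is large. So $w_i\equiv0$, and Proposition \ref{p:ss} applies.
\end{proof}

The next lemma locates the degenerate tangencies.

\begin{lemma}\label{l:zone}
Let $b_0=\min(\omega/8,\omega^2/16)$. If $|K|+|G|<b_0\kappa^2$, then
$$
|\sin\Theta|\ge\omega/2,\qquad |s|,\,|s'|\ge br,\qquad |x|+|x'|\ge br,\qquad br^2\le\xi\le Cr^2 .
$$
In particular, this never happens for the type 2.
\end{lemma}
\begin{proof}
Put $P=s^2+s'^2\ge\kappa^2/2>0$. We have $G\le ss'\sin\Theta-\omega P/2$ and $|G|\le\omega P/4$.
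So $ss'\sin\Theta\ge\omega P/4$, which gives $|\sin\Theta|\ge\omega/2$ and $|ss'|\ge\omega P/4$.
From $r^2\sin\Theta=xs'+x's$ we get $\kappa\ge\omega r/2$ and $|x|+|x'|\ge\omega r/2$. Hence
$|s|,|s'|\ge br$. Finally, $|K|\le\omega^2P/8\le\omega|ss'|/2$. Therefore
$\xi=2(K+\omega ss')/\sin\Theta$ is positive and of order $r^2$.
\end{proof}

\section{Local structure near saddle-center}

After rescaling, \eqref{loc} is close to an explicit map, which we now study.
Fix $0<\ell\le1/2$ and a square in $\R^2$ with side $\ell^{3/2}$. A \emph{model transition} is a collection
$(z,z',\Theta,E,\psi)$ such that $|z|\le1$, $|E|\le1$, $z'=\bar ze^{\ii\Theta}$, the point $(x,x')$ lies in
the square, and
$$
\Theta\equiv\omega\ln|\xi|+\psi\pmod{2\pi}\qquad\text{whenever }|\xi|>\ell .
$$
The quantities $\xi,K,G,\kappa$ are defined as before. We call a variable \emph{confined} if it is
restricted to a given interval of length $\ell$. The word \emph{few} means at most $C\ln^2(1/\ell)$.
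The constants do not depend on the square or the intervals, and are locally uniform in $\omega>0$.

\begin{lemma}\label{l:model}
{\rm(a)} Let $\psi$ be confined. The values of $E$ at model transitions with $|K|\le\ell$ lie in few
intervals of length $\ell$.

{\rm(b)} Let $\psi$ and $E$ be confined, and let $Q\ge1$. The points $(z,z')$ of model transitions with
$|K|+|G|\ge\kappa^2/Q$ lie in at most $CQ^2\ln^4(1/\ell)$ balls of radius $\ell^{1/2}$.

{\rm(c)} Fix $b>\ell$ and consider only model transitions with $|\xi|\ge b$. The values of
$\psi \bmod 2\pi$ lie in few intervals of length $\ell$ (with $C$ depending on $b$) under either of the conditions
\begin{itemize}
\item[\rm(c1)] $E$ is confined and $|K|\le\ell$;
\item[\rm(c2)] $|s'|\ge b$, $|\sin\Theta|\ge b$ and $|K|+|G|\le\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|\xi|>\ell$ identity \eqref{A} holds with $\beta=\omega\,dE-\xi\,d\psi$. We need one more identity.
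We have
$$
2\,dK=(\sin\Theta+\omega\cos\Theta)\,d(r^2)-\sin\Theta\,dE-\cos\Theta\,\beta-2\omega(s\,ds'+s'ds).
$$
Multiply by $s'$ and substitute $d(r^2)=2(x\,dx+s\,ds)$ and $s'ds'=x\,dx+s\,ds-x'dx'$. The result is
\begin{equation}\label{B}
G\,ds=s'dK+\tfrac12s'(\sin\Theta\,dE+\cos\Theta\,\beta)+O(\kappa)(|dx|+|dx'|).
\end{equation}

Divide the region $|\xi|>\ell$, $\kappa>\ell^{1/2}$ into few \emph{pieces} of the form
$2^{-m}<|\xi|\le2^{1-m}$, $\kappa_0<\kappa\le2\kappa_0$, where $\kappa_0\ge\ell^{1/2}$.
On a piece, write $\ln|\xi|=\ln(2^m|\xi|)-m\ln2$ and regard $\omega m\ln2 \bmod 2\pi$ as a parameter.
Angles may be taken in a bounded interval. Then all the subsets of pieces used below belong to
finitely many globally subanalytic families. By Proposition \ref{p:omin}, to cover the values of a
function $F$ on such a subset by $C(1+V/\ell')$ intervals of length $\ell'$, it is enough to prove
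$\int|dF|\le V$ along arcs on which $x,x',s,s',E,\psi,K$ are monotone. Along such an arc the variation of
each of these functions is at most the length of its range. In particular,
$$
\int(|dx|+|dx'|)\le2\ell^{3/2},\qquad\int(|ds|+|ds'|)\le8\kappa_0 .
$$

Consider first the part of a piece where $|K|\le\ell$. Splitting it in two and using the symmetry
between $z$ and $z'$, we may assume $|s'|\ge\kappa/2$. Then \eqref{A} gives
\begin{equation}\label{beta}
\int|\beta|\le C\kappa_0^{-1}(\ell\kappa_0+\ell^{3/2})\le C\ell .
\end{equation}
Outside the pieces we shall use the following remark. If $|K|\le\ell$ and $\kappa\le\ell^{1/2}$, then
\begin{equation}\label{nose}
|\xi\sin\Theta|\le C\ell,\qquad E+\xi=x^2+O(\ell).
\end{equation}

(a) On the pieces, \eqref{beta} and $\int|d\psi|\le\ell$ give $\int|dE|\le C\ell$.
If $|\xi|\le\ell$, then $|ss'|\le C\ell$, so $E=x^2+O(\ell)$ or $E=x'^2+O(\ell)$.
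There remains the case $\kappa\le\ell^{1/2}$, $|\xi|>\ell$. In the range $|\xi|\asymp2^{-m}$,
\eqref{nose} puts $\omega\ln|\xi|$ within $C2^m\ell$ of a fixed translate of $\pi\Z$.
So $\xi$, and with it $E$, lies in at most $C$ intervals of length $\ell$ for each $m$.

(c) Under (c1), on the pieces \eqref{beta} and $\int|dE|\le\ell$ give $\int|d\psi|\le C\ell$.
If $\kappa\le\ell^{1/2}$, then \eqref{nose} determines $\Theta\bmod\pi$ and $\xi$ up to $O(\ell)$.
Hence it determines $\psi\bmod\pi$ up to $O(\ell)$.
Under (c2), we get $\int|\beta|\le C\ell$ directly from \eqref{A}. Then \eqref{B} gives
$\int|dE|\le C\ell$, and therefore $\int|d\psi|\le C\ell$.

(b) By symmetry it suffices to cover the values of $s$ by $CQ\ln^2(1/\ell)$ intervals of length
$\ell^{1/2}$. This is clear if $\kappa\le2Q\ell^{1/2}$. It is also clear if $|\xi|\le\ell$, since then
$s^2=E-x^2+O(\ell)$. So take a piece and assume $\kappa>2Q\ell^{1/2}$. Now $\int|\beta|\le C\ell$
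because $E$ and $\psi$ are confined. On the part where $|K|\ge\ell^{1/2}\kappa$, identity \eqref{A} gives
$$
\int|ds|\le C(\ell^{1/2}\kappa_0)^{-1}(\kappa_0\ell+\ell^{3/2})\le C\ell^{1/2}.
$$
On the other part, $|G|\ge\kappa^2/(2Q)$ and $\int|dK|\le4\ell^{1/2}\kappa_0$. There \eqref{B} gives
$$
\int|ds|\le CQ\kappa_0^{-1}(\ell^{1/2}\kappa_0+\ell)\le CQ\ell^{1/2}. \qedhere
$$
\end{proof}

\section{Coverings of the invariant set}

In this section the connection has the type 1. A transition has \emph{depth} $n\ge n_0$ if
$e^{-n-1}<r\le e^{-n}$. We call $\mu$ \emph{regular at depth $n$} if, for every $c$ and every chain,
each transition of depth $n$ satisfies
\begin{align}
|K|&\ge n^{-2}r^2\quad\text{provided }|E|\le n^{-2}r^2,\tag{R1}\\
|K|+|G|&\ge n^{-2}\kappa^2.\tag{R2}
\end{align}
This property is preserved when $r_0$ decreases. For large $n_0$, a transition with
$|E|\le n^{-2}r^2\le|K|$ satisfies $|K|\ge C_1R^3$.

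Given a threshold $r_*$, we call a transition \emph{small} if $r\le r_*$, and \emph{large} otherwise.
The next lemma says that regular large transitions add little to the size of the invariant set.

\begin{lemma}\label{l:cov}
For every $\delta>0$ the following holds if $r_0$ is small enough. Let $0<h\le r_*<1$.
Let $\mathcal P$ be a set of pairs $(\mu,c)$, any two of which differ by at most $h$ in $\mu$ and by at
most $hr_*$ in $c$. Suppose that on $\mathcal P$ we have $|E|\le r_*^2/\ln^2r_*$, and that $\mu$ is regular
at all depths $n$ with $e^{-n}>r_*$. If the small transitions of all chains with parameters in
$\mathcal P$ lie in $N\ge1$ balls of radius $h$, then all their transitions lie in $N^2h^{-\delta}$
balls of radius $h$.
\end{lemma}

\begin{proof}
We may assume $r_*<r_0$, so $h$ is small. A large transition of depth $n$ has $n\le\ln(1/r_*)$.
Hence $|E|\le n^{-2}r^2$, and $|K|\ge n^{-2}r^2$ by (R1).

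Divide the annulus of depth $n$ into at most $Cn^6$ cells of diameter at most $n^{-3}e^{-n}$.
Near a large transition $\xi\asymp r^2$. So the map $f(z)=(X(z),X(z'))$ has second derivatives
$O(1/r)$, and $\|Df^{-1}\|\le Cn^2$ at the transition by \eqref{lin}. The derivatives of $z'$ and $f$ are
$O(1)$ in $z$ and $\mu$, and $O(1/r_*)$ in $c$. Take two chains with parameters in $\mathcal P$ whose $i$-th
transitions are large, with $z_i,\tilde z_i$ in the same cell. Taylor's formula gives
\begin{equation}\label{cell}
w_i\le Cn^2(d_{i-1}+d_i+h),\qquad d_i:=|\zeta_i-\tilde\zeta_i| .
\end{equation}
By \eqref{zeta}, here $n\le C\min(k_{i-1},k_i)$.

Put $k_*=\sigma^{-1}\ln(1/h)$. To a chain whose transition $0$ is large we assign a code.
First record the cell of $z_0$. Then, for $i=0,1,\dots$, do the following.
\begin{itemize}
\item If $k_0+\dots+k_i>k_*$, stop without recording $k_i$.
\item Otherwise record $k_i$. If transition $i+1$ is small, record one of the $N$ balls containing it
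and stop. If it is large, record the cell of $z_{i+1}$ and go on.
\end{itemize}
Do the same to the left, starting with $k_{-1}$.

We count the codes. Let $\tau=\delta\sigma/4$, and let $k_{\min}$ be the least possible value of $k_i$.
For small $r_0$ we have $\sum_{k\ge k_{\min}}Ck^6e^{-\tau k}\le1/2$. So the number of sequences of pairs
$(k_i,\text{cell})$ with $\sum k_i\le k_*$ is at most $2e^{\tau k_*}=2h^{-\delta/4}$.
On each side there are at most $1+k_*N$ endings. Thus there are at most
$CN^2h^{-\delta/2}\ln^9(1/h)$ codes.

Now let two chains have the same code. If $k_i$ is recorded, then \eqref{zeta}, \eqref{dif} and
\eqref{cell} give, for small $r_0$,
\begin{equation}\label{rec}
d_i\le\tfrac14e^{-\sigma k_i}(d_{i-1}+d_i+d_{i+1}+h).
\end{equation}
The outer neighbor is absent from the right side if the code ends there with a ball.
For each index $i$ reached by the procedure, define
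$$
W_i=h\exp\Big(\sigma\sum_{0\le j<i}k_j\Big)\quad(i\ge0),\qquad
W_i=h\exp\Big(\sigma\sum_{i<j<0}k_j\Big)\quad(i<0).
$$
If $k_i$ is not recorded, then $d_i\le W_i$ by \eqref{zeta} and the choice of $k_*$.
If it is recorded, then $W_{i\pm1}\le e^{\sigma k_i}W_i$. By \eqref{rec}, the number $\theta=\max d_i/W_i$
therefore satisfies $\theta\le1$ or $\theta\le(3\theta+1)/4$. In both cases $\theta\le1$.

So $d_{-1},d_0\le h$, and $w_0\le Ch\ln^2(1/h)$ by \eqref{cell}. Hence the transitions with a given code lie in
$C\ln^8(1/h)$ balls of radius $h$. The logarithmic factors and the $N$ given balls are absorbed by the
remaining factor $h^{-\delta/2}$.
\end{proof}

\section{Ellipticity in levels $c\ne0$}

\begin{theorem}\label{t:ell}
Consider any connection. For the type 1 fix either sign of $c$; for the type 2 take $c>0$.
For all large $k$ there is an interval $J_k$ of values of $c$ of this sign such that
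$$
|c|\asymp e^{-2k\lambda_0}\ \text{ on }J_k,\qquad|J_k|\asymp e^{-3k\lambda_0},
$$
and for each $c\in J_k$ the level $V_c$ has a symmetric 1-round elliptic periodic orbit.
These orbits tend to the connection as $k\to\infty$. For almost every $c\in J_k$ the orbit is
surrounded in $V_c$ by invariant tori. In particular, $m_U(\eps)\ge b\eps^{3/2}$ for every $U$ and all small $\eps$.
\end{theorem}

\begin{proof}
A point $z=re^{\ii\varphi}$ gives a symmetric 1-round periodic orbit with $k$ turns near $\gamma_c$ if
\begin{equation}\label{sym}
\ln X(z,c)+k\lambda(X(z,c),c)=2Y(z,c),\qquad\Theta\equiv2\varphi\pmod{2\pi}.
\end{equation}
Put $q=X_{xs}(0,0)$ and $y=Y_s(0,0)\ne0$. We look for solutions with
\begin{equation}\label{phi}
\varphi=r(q-ty),\qquad 1/2\le t\le3/2,\qquad|\xi|\asymp r^2 .
\end{equation}

\begin{lemma}\label{l:tr}
At a solution of \eqref{sym}, \eqref{phi}, the trace of the linearized Poincar\'e map is $2-2t+o(1)$ as $k\to\infty$.
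\end{lemma}
\begin{proof}
The Poincar\'e map is the composition of \eqref{loc} and $(X,Y)\mapsto(X,\Phi(X)-Y)$, where
$\Phi(\zeta)=\ln\zeta+k\lambda(\zeta,c)$. Both maps fix $z$. Let $(a_{jl})$ be the derivative of
\eqref{loc} at $z$ in the coordinates $(X,Y)$. It is an orientation-reversing involution, so
$a_{22}=-a_{11}$. Hence the trace equals $2a_{11}+\Phi'a_{12}$, where $\Phi'=1/r+O(k)$.

At the point $z$ we have $s=O(r^2)$, $c=O(r^2)$, $X_x=1+O(r)$, $X_s=qr+O(r^2)$ and
$\delta\Theta=O(r^{-2})(x\,\delta x+s\,\delta s)$.
For the vector with $\delta X=1$, $\delta Y=0$, formulas \eqref{dz} give $\delta x'=1+O(r)$ and
$\delta s'=O(1)$. So $a_{11}=1+O(r)$.

For the vector with $\delta X=0$, $\delta s=1$, we have $\delta x=-qr+O(r^2)$, $\delta Y=y+O(r)$ and
$\delta\Theta=O(1)$. Now \eqref{dz} gives $\delta x'=2\varphi-qr+O(r^2)$ and $\delta s'=-1+O(r)$.
So $a_{12}=2(\varphi-qr)/y+O(r^2)=-2tr+O(r^2)$. It remains to note that $kr\to0$ by \eqref{zeta}.
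\end{proof}

Put $g=\exp(2Y(0,0)-k\lambda_0)$, $r=g\hat r$ and $E=g^2\hat E$. Equations \eqref{sym} become
\begin{equation}\label{res}
\ln\hat r=O(kg),\qquad \omega\ln|\hat r^2-\hat E|+\Psi_k=2g\hat r(q-ty)+O(kg^2),
\end{equation}
where $\Psi_k\equiv\psi_0+2\omega\ln g\pmod{2\pi}$. The remainders are estimated in the $C^1$ norm,
on compact sets where $\hat r>0$ and $\hat r^2\ne\hat E$. The first remainder has $t$-derivative
$O(g^2)$, and the second does not depend on $t$.

Choose the representative $\Psi_k$ and a sign so that $\hat\xi=\pm e^{-\Psi_k/\omega}$ lies in
\begin{itemize}
\item $[\frac12e^{-2\pi/\omega},\frac12]$ for the type 1 and $c>0$;
\item $[2,2e^{2\pi/\omega}]$ for the type 1 and $c<0$;
\item $[-e^{2\pi/\omega},-1]$ for the type 2.
\end{itemize}
By the implicit function theorem, \eqref{res} has a solution for all $t\in[1/2,3/2]$, with
$$
\hat r=1+o(1),\qquad\hat E=1-\hat\xi+o(1),\qquad
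\frac{d\hat E}{dt}=\frac{2\hat\xi y}{\omega}\,g\,(1+o(1)).
$$
Thus $c$ sweeps an interval $J_k$ of the required sign, with $|c|\asymp g^2$ and $|J_k|\asymp g^3$.
The orbit is elliptic by Lemma \ref{l:tr}. Its trace is a nonconstant analytic function of $c$.
So its rotation number is Diophantine for almost every $c\in J_k$, and Proposition \ref{p:her} gives the tori.
For the last assertion take the least $k$ with $J_k\subset[-\eps,\eps]$.
\end{proof}

\section{1-parameter family of reversible systems:\\ the singular level $V_0$}

\begin{theorem}\label{t:sing}
Consider a family of systems with connections of the type 1.

{\rm(1)} For almost every $\mu$ there is $U$ such that every compact invariant subset of $U\cap V_0$ not
containing $p$ is hyperbolic. In particular, $U\cap V_0$ contains no elliptic orbits.

{\rm(2)} For $\mu$ in a dense $G_\delta$ set, every $U$ contains infinitely many elliptic periodic orbits in
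$V_0$, and an elliptic periodic orbit in each level $V_c$ with $|c|$ small enough.
\end{theorem}

Assertion (1) follows at once from Lemma \ref{l:hyp}, condition (R1) with $E=0$, and the next lemma.

\begin{lemma}\label{l:reg}
For almost every $\mu$ there is $r_0$ such that $\mu$ is regular at all depths $n\ge n_0$.
\end{lemma}

\begin{proof}
The function $\omega\lambda_0$ is analytic and not constant. So we may restrict $\mu$ to a compact interval
on which $(\omega\lambda_0)'\ne0$. Take $n_0$ large, and in particular such that Lemma \ref{l:cov} holds with
$\delta=1/200$. Let $\mathcal B_n$ be the set of $\mu$ which are regular at the depths $n_0,\dots,n-1$ but not at
depth $n$. We prove the following claim.

\emph{If $I$ is an interval of length $h\in[n^{-5/3},n^{-1}]$, then $\mathcal B_n\cap I$ lies in at most
$n^{1/30}$ intervals of length $h^{2/3}/n$.}

Let $\mu\in\mathcal B_n\cap I$, and let transition $0$ of some chain have depth $n$ and violate (R1) or (R2).
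Then
\begin{equation}\label{vio}
\xi\asymp r^2,\qquad|E|\le Cr^2,\qquad|x|+|x'|\ge br .
\end{equation}
For (R2) this is Lemma \ref{l:zone}. For (R1) the first two relations are clear. If the third one failed
for a small $b$, then $\sin\Theta$ would be small and $|ss'|$ close to $r^2$, whence $|K|\ge\omega r^2/2$.

Apply Lemma \ref{l:cov} with $r_*=h$, $N\le C$ and
$\mathcal P=\{\mu\in\mathcal B_n\cap I,\ |E|\le Ce^{-2n}\}$. Only regularity at depths less than $2\ln n$
is needed for this. We find that each of $z_{-1}'$, $z_1$ lies in one of $Ch^{-\delta}$ given disks of radius $h$.

We have $x=\zeta_{-1}+O(r^2)$ and $x'=\zeta_0+O(r^2)$. By \eqref{vio}, the larger of $\zeta_{-1},\zeta_0$ is of
order $r$. Let $k$ be its number of turns. By \eqref{pas}, $|k\lambda_0(\mu)-n|\le C$. So there are at most $C$
possible values of $k$ for $\mu\in I$; fix one of them. Put $g(\mu)=C_2e^{-k\lambda_0(\mu)}$, with a constant
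$C_2$ such that $r\le g$ and $|E|\le g^2$. Then $g\asymp r$.

Either $\zeta_0\le hg$, or $-C\le k_0-k\le C\ln n$ and
$$
x'/g=C_2^{-1}\exp\big(Y(0,0)+Y(z_1,0)-(k_0-k)\lambda_0(\mu)\big)+O(ne^{-n}).
$$
When $k_0$ and the disk of $z_1$ are fixed and $\mu$ runs over $I$, the right side varies by at most $Ch$.
The same reasoning applies to $x/g$. Hence $(x,x')/g$ lies in one of at most $Ch^{-2\delta}\ln^2n$ squares
with side $h$.

Let $\omega_I$ be the value of $\omega$ at a fixed point of $I$. By \eqref{loc} and \eqref{vio},
$$
\Theta=\omega_I\ln(\xi/g^2)+\Psi(\mu)+O(h),\qquad\Psi(\mu)=\psi_0(\mu)+2\omega(\mu)\ln g(\mu).
$$
So $z/g$, $z'/g$, $E/g^2$ form a model transition with $\omega=\omega_I$, $\ell=h^{2/3}$ and
$\psi=\Psi(\mu)+O(h)$. Replacing $\omega(\mu)$ by $\omega_I$ changes $K/g^2$ and $G/g^2$ by $O(h)$. Both $h$ and
$n^{-2}$ are $o(\ell)$. Thus a violation of (R1) gives condition (c1) of Lemma \ref{l:model}.
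A violation of (R2) gives (c2), by Lemma \ref{l:zone}. Therefore, for each square, $\Psi(\mu)\bmod2\pi$ lies in
at most $C\ln^2n$ intervals of length $\ell$.

Since $\Psi'=-2k(\omega\lambda_0)'+O(1)$, we have $|\Psi'|\asymp n$. Also $|I|\le1/n$. So the preimage in $I$ of each of these
intervals lies in at most $C$ intervals of length $\ell/n$. The total number of intervals is at most
$Ch^{-2\delta}\ln^4n\le n^{1/30}$, and the claim is proved.

Divide the range of $\mu$ into at most $Cn$ intervals of length $1/n$. Apply the claim with $h=n^{-1}$, and then
apply it to the resulting intervals with $h=n^{-5/3}$. The outer measure of $\mathcal B_n$ is at most
$$
Cn\cdot n^{1/15}\cdot n^{-19/9}=Cn^{-47/45}.
$$
The sum of these bounds over $n\ge n_0$ tends to zero as $n_0\to\infty$.
\end{proof}

\begin{proof}[Proof of assertion {\rm(2)}]
Take $c=0$ and $t=1$ in \eqref{sym}, \eqref{phi}, so that $\xi=r^2$. The first equation of \eqref{sym}
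has a solution $r=g(1+o(1))$, continuous in $\mu$, with $g$ as in \eqref{res}. The second equation then says that
a continuous function of the form $-2k\omega(\mu)\lambda_0(\mu)+O(1)$ takes a value in $2\pi\Z$.
Since $\omega\lambda_0$ is constant on no interval, every given interval of $\mu$ contains a solution for all
large $k$. By Lemma \ref{l:tr} the corresponding orbit is elliptic.

Let $O_k$ be the set of $\mu$ for which $V_0$ has a 1-round elliptic orbit with $k$ turns and $|z|<2g$.
Elliptic orbits persist, so $O_k$ is open. We have shown that $\bigcup_{k\ge m}O_k$ is dense for every $m$.
For $\mu$ in the intersection of these unions, $V_0$ contains a sequence of elliptic orbits tending to the
connection. Any one of them lying in the interior of $U$ persists there for all small $c$.
\end{proof}

\section{Hyperbolicity in levels $c\ne0$}\label{s:main}

\begin{theorem}\label{t:main}
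{\rm(1)} For every connection of the type 2 and every sufficiently small $U$,
$$
\lim_{\eps\to0}\frac{\ln m_U(\eps)}{\ln\eps}=\frac32 .
$$
{\rm(2)} In a family of systems with connections of the type 1, almost every $\mu$ has the following
property. For every $\alpha>0$, every sufficiently small $U$ and all $\eps\le\eps_0(\mu,\alpha,U)$,
$$
b\,\eps^{3/2}\le m_U(\eps)\le\eps^{3/2-\alpha}.
$$
\end{theorem}

\begin{proof}
The lower bounds are in Theorem \ref{t:ell}. For the type 1 fix $\mu$ as in Lemma \ref{l:reg}.
Given $\alpha\in(0,1)$, choose an integer $m\ge1$ and then $\delta>0$ with $3^{-m}+12^m\delta<\alpha$.
For the type 1, decrease $r_0$ so that Lemma \ref{l:cov} holds with this $\delta$.
Since $E\asymp c$, we may use $E$ as the parameter. By summation over dyadic ranges, it is enough to
estimate the measure of non-hyperbolic levels in the range $\eps/2\le|E|\le\eps$. From now on $E$ lies in this range.

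Put
$$
r_*=\eps^{1/2}\ln(1/\eps),\qquad \ell_j=r_*^{\,1-3^{-j}},\qquad h_j=r_*\ell_j^{1/2}\qquad(0\le j\le m).
$$
Then $|E|\le r_*^2/\ln^2r_*$, $\ell_0=1$, and
\begin{equation}\label{boot}
h_j=\ell_{j+1}^{3/2}.
\end{equation}
For the type 2 we have $r^2\le E$, so all transitions are small. The conclusion of Lemma \ref{l:cov} is then
trivial for every $\delta$, and $r_0$ need not depend on $\alpha$. For the type 1, the large transitions of all
chains satisfy $|K|\ge C_1R^3$ by (R1).

For both types, every transition of a chain satisfies
\begin{equation}\label{nd}
|K|+|G|\ge\kappa^2/Q,\qquad Q=\ln^2(1/\eps).
\end{equation}
Indeed, suppose $|K|+|G|<b_0\kappa^2$. By Lemma \ref{l:zone}, the type is 1 and $|E|\le Cr^2$.
So the depth is at most $\ln(1/\eps)$, and (R2) applies.

Let $\mathcal B$ be the set of $E$ for which some chain has a small transition with $|K|\le r_*^2\ell_m$.
A small transition has $R\le2r_*$, and $\ell_m/r_*\to\infty$ as $\eps\to0$. By Lemma \ref{l:hyp}, all levels outside
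$\mathcal B$ are hyperbolic. We prove the following statement by induction on $j\le m$, where $N_j=r_*^{-12^j\delta}$.

\emph{The set $\mathcal B$ lies in at most $N_j$ intervals of length $r_*^2\ell_j$. For each such interval $I$, the
small transitions of all chains with $E\in I$ lie in at most $N_j$ balls of radius $h_j$.}

For $j=0$ this is obvious. Suppose it holds for some $j<m$, and fix one of the intervals $I$.
The values of $c$ with $E\in I$ differ by at most $r_*h_j$. By Lemma \ref{l:cov}, all transitions of all chains with
$E\in I$ lie in $N'=N_j^2h_j^{-\delta}$ balls of radius $h_j$.

Let transition $0$ of such a chain be small. Then $\zeta_{-1},\zeta_0\le Cr_*$.
Either $\zeta_0\le r_*h_j$, or $k_0\le C\ln(1/r_*)$. In the second case, by \eqref{dif}, the number $k_0$ and the balls
containing transitions $0$ and $1$ determine $\zeta_0$ up to $Cr_*h_j$. The same holds for $\zeta_{-1}$.
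For $r\le r_*$, the function $X-x$ has derivative $O(r_*)$ in $z$ and $O(1)$ in $c$. So the ball containing
transition $0$ determines $\zeta_{-1}-x$ and $\zeta_0-x'$ up to $Cr_*h_j$. By \eqref{boot}, the point
$(x,x')/r_*$ therefore lies in one of at most $CN'^3\ln^2(1/r_*)$ squares with side $\ell_{j+1}^{3/2}$.

If $|\xi|>r_*^2\ell_{j+1}$, then \eqref{loc} gives
$$
\Theta=\omega\ln|\xi/r_*^2|+\psi,\qquad\psi=\psi_0+2\omega\ln r_*+O\big(r_*^2\ln(1/r_*)\big).
$$
So $z/r_*$, $z'/r_*$, $E/r_*^2$ form a model transition with $\ell=\ell_{j+1}$, and $\psi$ is confined.
Since $\ell_m\le\ell_{j+1}$, Lemma \ref{l:model}(a), applied to each square, covers $\mathcal B\cap I$ by
subintervals of $I$ of length $r_*^2\ell_{j+1}$. On each of these subintervals $E/r_*^2$ is confined as well.
There Lemma \ref{l:model}(b) and \eqref{nd}, applied to each square, cover all small transitions by balls of radius
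$r_*\ell_{j+1}^{1/2}=h_{j+1}$.

Since $h_j\ge r_*^{3/2}$, the total number of new intervals and the number of balls for each of them are at most
$$
N_jN'^3\ln^C(1/r_*)\le N_j^7r_*^{-5\delta}\le N_{j+1}
$$
for small $\eps$. This completes the induction.

For $j=m$ we find that the measure of $\mathcal B$ is at most
$$
N_mr_*^2\ell_m=r_*^{\,3-3^{-m}-12^m\delta}\le r_*^{3-\alpha}=o(\eps^{3/2-\alpha}).
$$
This proves the upper bound in (2). For the type 2 the neighborhood does not depend on $\alpha$, which gives (1).
\end{proof}

\section{Conclusion}

For every connection of the type 2 and almost every connection of the type 1, hyperbolic levels have density
one at the singular level. The non-hyperbolic ones, which include all the tangencies and cascades of elliptic
orbits near the connection, obey a power law with the sharp exponent $3/2$. This exponent is already attained by
1-round symmetric islands. For a residual set of connections of the type 1 there are no hyperbolic levels near the
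singular one.

Two finer questions are not settled here. We have not proved the upper bound $m_U(\eps)\le C\eps^{3/2}$ without
the factor $\eps^{-\alpha}$. Also, for the type 1 our neighborhood $U$ shrinks as $\alpha\to0$.

\end{document}
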